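\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\X}{{\mathcal X}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lip}{\mathrm{Lip}_\rho}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}

\title{\Large\bf Sharp Ranges for Maximal and Littlewood-Paley Operators on Localized Morrey-Campanato Spaces and Applications to Schr\"odinger Operators
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B25; Secondary 42B35, 35J10.
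\endgraf{\it Key words and phrases.} Space of homogeneous type, admissible function, Morrey-Campanato space, Schr\"odinger operator, maximal function, $g$-function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.92\textwidth}\small
{\bf Abstract.} Let $\X$ be a space of homogeneous type of upper dimension $n$ and $\rho$ an admissible function on $\X$. Under the kernel conditions of Yang, Yang and Zhou, we find the exact range of $\alpha$ for which the radial maximal function, the $g$-function and its square are bounded on the localized Morrey-Campanato scale $\E^{\alpha,p}_\rho(\X)$. Let $L=-\Delta+V$ on $\R^n$, where $V$ satisfies a reverse H\"older inequality of order $q>n/2$. We remove the known restriction $\alpha n<2-n/q$: the heat and Poisson maximal functions and the $g$-function of $L$ are bounded on the Campanato space $\E^\alpha_L$ of $L$ whenever $0<\alpha n<1$, and this can fail when $\alpha n=1$. In the same range, each of them is bounded on $\E^{\alpha,p}_\rho(\R^n)$ if and only if $r^{2-n}\int_{B(x,r)}V\le C[r/\rho(x)]^{\alpha n}$ for $r\le\rho(x)$. The method also covers degenerate Schr\"odinger operators and nilpotent Lie groups. Finally, we construct a smooth nonnegative potential for which the maximal functions are unbounded on $\E^\alpha_L$ for all $0\le\alpha n<1$, and in particular on $\mathrm{BMO}_L$.
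\end{minipage}
\end{center}

\section{Introduction}

Morrey-Campanato spaces describe smoothness by mean oscillation, and they place Morrey spaces, BMO and H\"older spaces on one scale; see \cite{c63,ms79}. For a Schr\"odinger operator $L=-\Delta+V$ on $\R^n$, with $V\ge0$ in the reverse H\"older class $\mathcal B_q$ and $q>n/2$, this scale is localized by the critical radius $\rho$ of Shen \cite{s95}. Dziuba\'nski et al.\ \cite{dgmtz} proved that the heat and Poisson maximal functions $T^+$, $P^+$ and the Littlewood-Paley function $g$ of $L$ are bounded on the resulting BMO space.

Yang, Yang and Zhou \cite{yyz} extended these results to the localized spaces $\E^{\alpha,p}_\rho(\X)$ over a space of homogeneous type of upper dimension $n$. Their kernels have a regularity exponent $\beta$, decay exponents $\gamma$ and $\delta_1$, and an exponent $\delta_2$ which controls the action on constants. Put $a\equiv\alpha n$. They proved that $T^+$ maps $\E^{\alpha,p}_\rho$ into its BLO-type subset $\tE^{\alpha,p}_\rho$ if
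\begin{equation}\label{1.1}
a<\gamma,\qquad a\le\min\{\delta_1,\ \beta/2,\ \delta_2/2\},
\end{equation}
and that $g$ and $g^2$ map $\E^{\alpha,p}_\rho$ into $\tE^{\alpha,p}_\rho$ and $\tE^{2\alpha,p/2}_\rho$, respectively, if
\begin{equation}\label{1.2}
a<\min\{\gamma,\ \delta_1,\ \delta_2/3\},\qquad a\le\beta/3.
\end{equation}
For $L$ on $\R^n$, Ma, Stinga, Torrea and Zhang \cite{mstz} later used a $T1$ criterion to obtain the boundedness of $T^+$, $P^+$ and $g$ for
\begin{equation}\label{1.3}
0\le a<\min\{1,\ 2-n/q\}.
\end{equation}
To our knowledge, this is the best range in the literature. Dalmasso, Lezama and Toschi \cite{dlt} recently treated weights and measure potentials under a restriction of the same form. The number $2-n/q$ also limits the pointwise description of the Lipschitz spaces of $L$ by De Le\'on-Contreras and Torrea \cite{dt}.

Our first aim is to find the exact ranges in the abstract setting of \cite{yyz}. In Sections \ref{s3} and \ref{s4}, we replace \eqref{1.1} and \eqref{1.2} by
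\[
\begin{array}{lll}
a<\gamma,\ \ a\le\delta_1,\quad & a\le\beta\delta_2/(\beta+\delta_2)\quad & \text{for } T^+\text{ and }P^+,\\[2pt]
a<\min\{\gamma,\delta_1\}, & a\le\beta\delta_2/(\beta+\delta_2) & \text{for } g,\\[2pt]
a<\min\{\gamma,\delta_1\}, & a\le\beta\delta_2/(\beta+2\delta_2) & \text{for } g^2
\end{array}
\]
(see Theorems \ref{t3.1} and \ref{t4.1} below). In Section \ref{s5}, we show that for $T^+$, $g$ and $g^2$, and for all values of the parameters, none of these inequalities can be relaxed, even at an endpoint.

Our second aim, pursued in Section \ref{s6}, is to go beyond \eqref{1.3}. We describe the results here on $\R^n$. Let $\vp\equiv L^{-1}(\rho^{-2})$, a function comparable to $1$. Conjugation by $\vp$ makes the heat kernel of $L$ Lipschitz, however close $q$ is to $n/2$. It follows that for \emph{every} $a\in(0,1)$ the Campanato space $\E^\alpha_L$ defined by the semigroup equals $\vp\,\E^{\alpha,p}_\rho$, and that $T^+$, $P^+$ and $g$ are bounded on it (see Theorem \ref{t6.1}). On $\E^{\alpha,p}_\rho$ itself, each of the three operators is bounded \emph{if and only if}
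\begin{equation}\label{1.4}
r^{2-n}\int_{B(x,r)}V(y)\,dy\le C\Big[\frac r{\rho(x)}\Big]^{a}\qquad\text{for all } x\in\R^n,\ 0<r\le\rho(x).
\end{equation}
For $a<1/2$, the estimate for $g^2$ holds if and only if \eqref{1.4} holds with $2a$ in place of $a$ (see Theorem \ref{t6.2}). We also settle the endpoints (see Theorem \ref{t6.2} and Proposition \ref{p6.2}), and we show that the results for $T^+$ and $P^+$ do not extend to arbitrary nonnegative potentials (see Theorem \ref{t6.3}).

Several ideas come from earlier work. Propositions \ref{p3.1} and \ref{p4.1} are $T1$ criteria in the spirit of \cite{mstz}, and the local estimate for $g$ follows \cite{yyz}. A splitting of the time axis at the geometric mean of $r$ and $\rho$ appears in \cite{lls}. Conjugation by a positive function is a Doob-type transform. It was applied to Hardy spaces, with an $L$-harmonic function, in \cite{dz13,psy}. On $\R^n$, the identity $\E^\alpha_L=\vp\,\E^{\alpha,p}_\rho$ should be viewed as a dual counterpart of the special atomic decomposition of $H^p_L$, $n/(n+1)<p\le1$, due to Dziuba\'nski and Zienkiewicz \cite{dz03}. Condition \eqref{1.4} was found on the real line by Hejna-{\L}y\.zwa \cite{h26}, who proved that it characterizes the coincidence of two Lipschitz-Zygmund spaces of order in $(1,2)$.

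We close with some notation. We write $A\ls B$ if $A\le CB$, where $C$ may depend on the exponents and structural constants but not on the functions, points and radii involved, and $A\sim B$ if $A\ls B\ls A$. The indicator of a set $E$ is $\one_E$. Since \cite{yyz} covers all $\alpha\le0$, we assume that $\alpha>0$, except in Definition \ref{d6.1} and Theorem \ref{t6.3}. We always put $a\equiv\alpha n$.

\section{Localized Morrey-Campanato spaces}\label{s2}

We begin with the underlying spaces.

\begin{defn}
Let $(\X,d)$ be a metric space with a regular Borel measure $\mu$ such that $\mu_r(x)\equiv\mu(B(x,r))\in(0,\infty)$ for all $x\in\X$ and $r>0$.

(i) $\X$ is a space of homogeneous type of upper dimension $n$ if $\mu_{\lambda r}(x)\ls\lambda^n\mu_r(x)$ for all $x$, $r$ and $\lambda\ge1$. It is an (unbounded) RD-space if also $\mu_{\lambda r}(x)\gs\lambda^\kappa\mu_r(x)$ for some $\kappa>0$.

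(ii) A positive Borel function $\rho$ is admissible if, for some $k_0>0$ and all $x,y\in\X$, we have $1/\rho(y)\ls[1+d(x,y)/\rho(x)]^{k_0}/\rho(x)$.
\end{defn}

Exchanging $x$ and $y$ when $\rho(y)\ge d(x,y)$, we see that
\begin{equation}\label{2.1}
\rho(x)[1+d(x,y)/\rho(x)]^{-k_0}\ls\rho(y)\ls\rho(x)+d(x,y).
\end{equation}
In particular, $\rho(y)\sim\rho(x)$ if $d(x,y)\ls\rho(x)$. Put $\om(x,r)\equiv[\mu_r(x)]^\alpha$. We shall constantly use
\begin{equation}\label{2.2}
\om(y,\lambda r)\ls\lambda^a\om(x,r)\qquad\text{for }\lambda\ge1,\ d(x,y)\le\lambda r,
\end{equation}
and, on RD-spaces,
\begin{equation}\label{2.3}
\int_0^r[\om(x,t)]^\sigma\,\frac{dt}t\ls[\om(x,r)]^\sigma\qquad\text{for each }\sigma>0.
\end{equation}

\begin{defn}
(i) Let $p\in(0,\infty)$. The norm of $f$ in $\tE^{\alpha,p}_\rho$ is the least $C$ such that, for all balls $B=B(x,r)$,
\[
\Big\{\frac1{\mu(B)}\int_B|f-c_B|^p\,d\mu\Big\}^{1/p}\le C\om(x,r),
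\]
where $c_B=0$ if $r\ge\rho(x)$ and $c_B=\einf_Bf$ if $r<\rho(x)$. For $p\ge1$, the space $\E^{\alpha,p}_\rho$ is defined in the same way, with the mean of $f$ over $B$ in place of $\einf_Bf$.

(ii) The norm of $f$ in $\Lip(\alpha)$ is the least $C$ such that $|f(x)|\le C\om(x,\rho(x))$ for all $x$ and $|f(x)-f(y)|\le C\om(x,r)$ whenever $d(x,y)<r\le\rho(x)$.
\end{defn}

By \eqref{2.1} and \eqref{2.2}, the last inequality extends, with a larger constant, to all $r>d(x,y)$. Thus the following is \cite[Lemmas 2.1 and 2.2]{yyz}, which rest on \cite{ms79}.

\begin{lem}\label{l2.1}
For $p\in[1,\infty)$, we have $\E^{\alpha,p}_\rho=\tE^{\alpha,p}_\rho=\Lip(\alpha)$ with equivalent norms, after modification of functions on null sets.
\end{lem}

We always use the Lipschitz representative. Clearly $\Lip(\alpha)\subset\tE^{\alpha,p}_\rho$ for all $p>0$. For $\gamma,t>0$, let
\[
K^\gamma_t(x,y)\equiv\frac1{\mu_{t+d(x,y)}(x)}\Big[\frac t{t+d(x,y)}\Big]^\gamma .
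\]
A decomposition into dyadic annuli and the doubling property give, for $M<\gamma$,
\begin{gather}
\int_\X K^\gamma_t(x,y)\Big[1+\frac{d(x,y)}t\Big]^M d\mu(y)\ls1,\label{2.4}\\
K^\gamma_t(z,y)\ls K^\gamma_t(x,y)\Big[1+\frac{d(x,z)}t\Big]^{\gamma+n}.\label{2.5}
\end{gather}

\begin{defn}
Let $\beta,\gamma,\delta_1>0$. A family $\{U_t\}_{t>0}$ of integral operators with jointly measurable kernels is of class $(\beta,\gamma,\delta_1)$ if, for $d(x,x')\le t/2$,
\begin{gather}
|U_t(x,y)|\ls K^\gamma_t(x,y)[1+t/\rho(x)]^{-\delta_1},\label{2.6}\\
|U_t(x,y)-U_t(x',y)|\ls[d(x,x')/t]^\beta K^\gamma_t(x,y).\label{2.7}
\end{gather}
\end{defn}

By \eqref{2.5} and \eqref{2.6}, the estimate \eqref{2.7} then holds for $d(x,x')\le t$.

\begin{lem}\label{l2.2}
Let $\{U_t\}_{t>0}$ be of class $(\beta,\gamma,\delta_1)$, $a<\gamma$ and $\|f\|_{\Lip(\alpha)}\le1$. Then
\begin{equation}\label{2.8}
|U_tf(x)-f(x)U_t1(x)|\ls\om(x,t)[1+t/\rho(x)]^{-\delta_1},
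\end{equation}
and, if $d(x,y)<r\le t$,
\begin{equation}\label{2.9}
|U_tf(x)-U_tf(y)|\ls(r/t)^\beta\om(x,t)+\om(x,\rho(x))\,|U_t1(x)-U_t1(y)|.
\end{equation}
\end{lem}

\begin{proof}
Write $f=[f-f(x)]+f(x)$, note that $|f(z)-f(x)|\ls\om(x,t)[1+d(x,z)/t]^a$, and apply \eqref{2.4}, \eqref{2.6} and \eqref{2.7}.
\end{proof}

\section{Boundedness of the radial and the Poisson maximal functions}\label{s3}

In this section, $\{T_t\}_{t>0}$ is of class $(\beta,\gamma,\delta_1)$ and, for some $\delta_2>0$,
\begin{equation}\label{3.1}
|1-T_t1(x)|\ls\min\{1,t/\rho(x)\}^{\delta_2}.
\end{equation}
These are the conditions (3.1) through (3.3) of \cite{yyz}. Set
\[
P_t\equiv\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-s}}{\sqrt s}\,T_{t/(2\sqrt s)}\,ds,\qquad
T^+f\equiv\sup_{t>0}|T_tf|,\qquad P^+f\equiv\sup_{t>0}|P_tf|.
\]

\begin{prop}\label{p3.1}
Let $a<\gamma$ and $a\le\min\{\beta,\delta_1,\delta_2\}$. Assume that
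\begin{equation}\label{3.2}
|T_t1(x)-T_t1(y)|\ls[r/\rho(x)]^a\qquad\text{for } d(x,y)<r\le\rho(x),\ t\ge r.
\end{equation}
Then $T^+$ and $P^+$ are bounded on $\Lip(\alpha)$.
\end{prop}

\begin{proof}
Let $\|f\|_{\Lip(\alpha)}\le1$. By \eqref{2.8}, \eqref{2.6} and $a\le\delta_1$,
\[
|T_tf(x)|\ls[\om(x,t)+\om(x,\rho(x))][1+t/\rho(x)]^{-\delta_1}\ls\om(x,\rho(x)).
\]
By \eqref{2.8}, \eqref{3.1} and $a\le\delta_2$,
\begin{equation}\label{3.3}
|T_tf(x)-f(x)|\ls\om(x,t)+\om(x,\rho(x))\min\{1,t/\rho(x)\}^{\delta_2}\ls\om(x,t).
\end{equation}
Let $d(x,y)<r\le\rho(x)$. We claim that $|T_tf(x)-T_tf(y)|\ls\om(x,r)$. For $t<r$, this follows from \eqref{3.3} at $x$ and at $y$. For $t\ge r$, it follows from \eqref{2.9}, \eqref{3.2}, \eqref{2.2} and $a\le\beta$.

Hence $\sup_t\|T_tf\|_{\Lip(\alpha)}\ls1$. The same holds for $P_tf$, which is an average of the functions $T_sf$ with respect to a probability measure. Taking absolute values and suprema preserves both inequalities defining $\Lip(\alpha)$.
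\end{proof}

\begin{thm}\label{t3.1}
Let $p\in[1,\infty)$ and
\begin{equation}\label{3.4}
a<\gamma,\qquad a\le\delta_1,\qquad a\le\theta\equiv\frac{\beta\delta_2}{\beta+\delta_2}.
\end{equation}
Then $T^+$ and $P^+$ are bounded from $\E^{\alpha,p}_\rho$ to $\tE^{\alpha,p}_\rho$.
\end{thm}

\begin{proof}
Let $d(x,y)<r\le\rho(x)$ and $t\ge r$. By \eqref{2.7}, \eqref{3.1} and $\rho(y)\sim\rho(x)$,
\[
|T_t1(x)-T_t1(y)|\ls\min\Big\{\Big(\frac rt\Big)^\beta,\Big[\frac t{\rho(x)}\Big]^{\delta_2}\Big\}\le\Big[\frac r{\rho(x)}\Big]^\theta,
\]
where the last step is the geometric mean with weights $\delta_2/(\beta+\delta_2)$ and $\beta/(\beta+\delta_2)$. Since $\theta<\min\{\beta,\delta_2\}$, Proposition \ref{p3.1} and Lemma \ref{l2.1} apply.
\end{proof}

\begin{rem}
We have $\theta\ge\min\{\beta,\delta_2\}/2$, with equality only if $\beta=\delta_2$. For $P^+$, \cite[Theorem 3.2]{yyz} also requires the exponents $\beta$, $\gamma$ and $\delta_2$ to be lowered below $1$, which is not needed here.
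\end{rem}

\section{Boundedness of the Littlewood-Paley $g$-function}\label{s4}

In this section, $\{Q_t\}_{t>0}$ is of class $(\beta,\gamma,\delta_1)$ and, for some $\delta_2>0$,
\begin{equation}\label{4.1}
|Q_t1(x)|\ls\min\{1,t/\rho(x)\}^{\delta_2}.
\end{equation}
These conditions are weaker than those of \cite[Section 4]{yyz}, where \eqref{2.7} is assumed with $d(x,x')/[t+d(x,y)]$ in place of $d(x,x')/t$. Set
\[
g(f)\equiv\Big(\int_0^\infty|Q_tf|^2\,\frac{dt}t\Big)^{1/2},\qquad D_t(x,y)\equiv|Q_t1(x)-Q_t1(y)|.
\]
We fix $p\in(1,\infty)$ and assume that $g$ is bounded on $L^p(\X)$ or that $\X$ is an RD-space.

\begin{prop}\label{p4.1}
Let $a<\min\{\beta,\gamma,\delta_1\}$, $a\le\delta_2$ and $\|f\|_{\Lip(\alpha)}\le1$. In the hypotheses below, $d(x,y)<r\le\rho(x)$.

{\rm(i)} If $\int_r^\infty[D_t(x,y)]^2\,\frac{dt}t\ls[r/\rho(x)]^{2a}$, then $\|g(f)\|_{\tE^{\alpha,p}_\rho}\ls1$.

{\rm(ii)} If $2a<\beta$ and $\int_r^\infty\min\{1,t/\rho(x)\}^aD_t(x,y)\,\frac{dt}t\ls[r/\rho(x)]^{2a}$, then $\|[g(f)]^2\|_{\tE^{2\alpha,p/2}_\rho}\ls1$.

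On an RD-space, the everywhere defined functions $g(f)$ in {\rm(i)} and $[g(f)]^2$ in {\rm(ii)} have norms $\ls1$ in $\Lip(\alpha)$ and $\Lip(2\alpha)$, respectively.
\end{prop}

\begin{proof}
By \eqref{2.8}, together with \eqref{4.1} for $t\le\rho(x)$ and \eqref{2.6} for $t>\rho(x)$,
\begin{equation}\label{4.2}
|Q_tf(x)|\ls\om(x,t)[1+t/\rho(x)]^{-\delta_1}.
\end{equation}
Fix $B=B(x_0,r)$ and put $\rho_0\equiv\rho(x_0)$. Write $[g(f)]^2=g_0^2+g_\infty^2$, where $g_0^2$ is the integral over $t<r$. By \eqref{4.2} and $a<\delta_1$, the function $g_\infty$ is finite everywhere. We first show that
\begin{equation}\label{4.3}
\frac1{\mu(B)}\int_Bg_0^p\,d\mu\ls[\om(x_0,r)]^p.
\end{equation}
On an RD-space, \eqref{4.2} and \eqref{2.3} even give $g_0\ls\om(x_0,r)$ on $B$. Otherwise, let $c\equiv f(x_0)$ if $r<\rho_0$ and $c\equiv0$ if $r\ge\rho_0$. In both cases $|f(z)-c|\ls\om(x_0,r+d(z,x_0))$. Write $f=c+f_1+f_2$, where $f_1\equiv(f-c)\one_{B(x_0,2r)}$. The $L^p$-boundedness of $g$ controls the contribution of $f_1$. For $x\in B$ and $t<r$, \eqref{2.4}, \eqref{4.1} and \eqref{2.2} give
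\[
|Q_tf_2(x)|\ls(t/r)^\gamma\om(x_0,r),\qquad|Q_tc(x)|\ls(t/r)^{\delta_2}\om(x_0,r).
\]
This proves \eqref{4.3}.

If $r\ge\rho_0$, then $\rho\ls r$ on $B$, so that \eqref{4.2} and $a<\delta_1$ give $g_\infty\ls\om(x_0,r)$ on $B$. With \eqref{4.3}, this is the required estimate for such balls.

Now let $r\le\rho_0$ and $y\in B$. In case (i), by Minkowski's inequality, \eqref{2.9} and $a<\beta$,
\[
|g_\infty(y)-g_\infty(x_0)|\ls\om(x_0,r)+\om(x_0,\rho_0)(r/\rho_0)^a\ls\om(x_0,r).
\]
In case (ii), \eqref{4.2} gives $|Q_tf(x_0)|+|Q_tf(y)|\ls\om(x_0,r)[\min\{t,\rho_0\}/r]^a$ for $t\ge r$. Multiplying by \eqref{2.9}, we obtain
\begin{align*}
\frac{|g_\infty^2(y)-g_\infty^2(x_0)|}{[\om(x_0,r)]^2}
&\ls\int_r^\infty\Big(\frac rt\Big)^{\beta-2a}\frac{dt}t\\
&\quad+\Big(\frac{\rho_0}r\Big)^{2a}\int_r^\infty\min\Big\{1,\frac t{\rho_0}\Big\}^aD_t(x_0,y)\,\frac{dt}t\ls1.
\end{align*}
For $k=1,2$, we have $g_\infty^k\le[g(f)]^k\le g_0^k+g_\infty^k$. Hence, on $B$, the difference $[g(f)]^k-\inf_B[g(f)]^k$ is at most $g_0^k$ plus the oscillation of $g_\infty^k$ on $B$. All assertions follow.
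\end{proof}

\begin{thm}\label{t4.1}
Let $a<\min\{\gamma,\delta_1\}$.

{\rm(i)} If $a\le\beta\delta_2/(\beta+\delta_2)$, then $\|g(f)\|_{\tE^{\alpha,p}_\rho}\ls\|f\|_{\E^{\alpha,p}_\rho}$.

{\rm(ii)} If $a\le\beta\delta_2/(\beta+2\delta_2)$, then $\|[g(f)]^2\|_{\tE^{2\alpha,p/2}_\rho}\ls\|f\|^2_{\E^{\alpha,p}_\rho}$.
\end{thm}

\begin{proof}
In both cases $a<\min\{\beta,\delta_2\}$, and in case (ii) also $2a<\beta$. Let $d(x,y)<r\le\rho(x)$, and define $\tau\in[r,\rho(x)]$ by $\tau/\rho(x)=[r/\rho(x)]^{\beta/(\beta+\delta_2)}$. We use $D_t\ls[t/\rho(x)]^{\delta_2}$ for $t\le\tau$ and $D_t\ls(r/t)^\beta$ for $t\ge\tau$. The two bounds agree at $t=\tau$, and therefore
\[
\int_r^\infty D_t^2\,\frac{dt}t\ls\Big[\frac r{\rho(x)}\Big]^{2\theta},\qquad
\int_r^\infty\Big[\frac t{\rho(x)}\Big]^aD_t\,\frac{dt}t\ls\Big[\frac r{\rho(x)}\Big]^{\frac{\beta(a+\delta_2)}{\beta+\delta_2}}.
\]
The last exponent is at least $2a$ exactly when $a\le\beta\delta_2/(\beta+2\delta_2)$. Now apply Proposition \ref{p4.1}.
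\end{proof}

\section{Sharpness of the ranges}\label{s5}

We now prove the converses of Theorems \ref{t3.1} and \ref{t4.1}.

\begin{thm}\label{t5.1}
Let $n,\beta,\gamma,\delta_1,\delta_2>0$ and $p\in(1,\infty)$. Suppose that $\alpha>0$ violates the conditions of Theorem \ref{t3.1}, of Theorem \ref{t4.1}{\rm(i)} or of Theorem \ref{t4.1}{\rm(ii)}. Then there exist a space of upper dimension $n$ with $\rho\equiv1$, a family of kernels as in that theorem and $f\in\E^{\alpha,p}_\rho$ such that, respectively,
\[
T^+f\notin\tE^{\alpha,p}_\rho,\qquad g(f)\notin\tE^{\alpha,p}_\rho\qquad\text{or}\qquad[g(f)]^2\notin\tE^{2\alpha,p/2}_\rho.
\]
Moreover, $g$ is bounded on $L^p$ and $\{Q_t\}_{t>0}$ has the stronger regularity assumed in {\rm\cite{yyz}}.
\end{thm}

\begin{proof}
All spaces below are ultrametric. Let $S_t$ be the averaging operator with kernel $\one_{B(x,t)}(y)/\mu_t(x)$. This kernel does not change when $x$ moves by at most $t/2$.

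In Cases (i) through (iii), $\X$ is the field of $2$-adic numbers with Haar measure and $d(x,y)\equiv|x-y|_2^{1/n}$, so that $\mu_r(x)\sim r^n$. Write $|x|\equiv d(x,0)$, and note that $\big||x|^s-|y|^s\big|\le[d(x,y)]^s$ for all $s>0$. We define $Q_t$ for $t\le1$ and put $T_t\equiv S_t+Q_t$. For $t>1$, we put $T_t=Q_t\equiv0$. Let
\[
m_t(x)\equiv\min\{t^{\delta_2},(|x|/t)^\beta\},\qquad t_x\equiv|x|^{\beta/(\beta+\delta_2)}.
\]
Then $m_t(x)=t^{\delta_2}$ for $t\le t_x$, and $|m_t(x)-m_t(x')|\le[d(x,x')/t]^\beta$. The kernel $m_t(x)S_t(x,y)$ vanishes unless $d(x,y)<t$. Every other term used below has mean zero in $y$, is $O(K^\gamma_t(x,y))$, and does not change when $x$ moves by at most $t/2$. Thus all kernel conditions hold. In each case, $g$ is dominated pointwise by the Hardy-Littlewood maximal operator.

The functions $T^+f$ and $g(f)$ will be continuous, by Sections \ref{s3} and \ref{s4} with a small exponent. Half of the ball $\{|x|\le r\}$ lies on the sphere $\{|x|=r\}$ when this sphere is nonempty. So it suffices to show that the function $F$ in question satisfies $[F(x)-F(0)]/|x|^b\to\infty$ as $x\to0$, where $b=a$ for $T^+f$ and $g(f)$, and $b=2a$ for $[g(f)]^2$.

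{\it Case (i)} $a>\theta$. Take $Q_t(x,y)\equiv m_t(x)S_t(x,y)$ and $f\equiv1$. For $|x|\le1$, we have $T^+f(x)=1+|x|^\theta$. Also $g(f)(0)=0$, while integration over $[t_x/2,t_x]$ gives $g(f)(x)\gs|x|^\theta$. This settles $T^+$ and $g$.

{\it Case (ii)} $a\ge\gamma$. Take $f(y)\equiv1-\min\{1,|y|\}^a$ and
\[
Q_t(x,y)\equiv\one_{\{t\le|x|<2t\}}\big[c_tS_t(0,y)-t^\gamma|y|^{-n-\gamma}\one_{\{t\le|y|\le1\}}\big],
\]
where $c_t\ls1$ is chosen so that $Q_t1=0$. Then $T^+f(0)=1$ and $g(f)(0)=0$. For small $t$ and $t\le|x|<2t$, we have $S_tf(x)=1-|x|^a$ and
\[
Q_tf(x)\ge t^a\int_{t\le|y|\le1}|y|^{-n}\,d\mu(y)-Ct^a\gs t^a\log(1/t).
\]
Hence both $T^+f(x)-1$ and $g(f)(x)$ are $\gs|x|^a\log(1/|x|)$ near $0$. This settles all three operators.

{\it Case (iii)} $a>\beta\delta_2/(\beta+2\delta_2)$. Choose $\epsilon>0$ so that $\nu\equiv\beta(a+\epsilon+\delta_2)/(\beta+\delta_2)<2a$. Take $f(y)\equiv1+\min\{1,|y|\}^a$ and
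\[
Q_t(x,y)\equiv m_t(x)S_t(x,y)+t^\epsilon\one_{\{|x|<t\}}[S_t(0,y)-S_{2^{-1/n}t}(0,y)].
\]
By scaling, $Q_tf(0)\sim t^{a+\epsilon}$ for $t\le1$. For $|x|<t\le1$, we have $Q_tf(x)\ge m_t(x)+Q_tf(0)$. For small $x$ we have $t_x/2>|x|$, and so
\begin{align*}
[g(f)(x)]^2-[g(f)(0)]^2&\ge2\int_{t_x/2}^{t_x}m_t(x)Q_tf(0)\,\frac{dt}t-\int_0^{|x|}[Q_tf(0)]^2\,\frac{dt}t\\
&\ge c|x|^\nu-C|x|^{2a}.
\end{align*}
This settles $g^2$.

{\it Case (iv)} $a>\delta_1$ for $T^+$, or $a\ge\delta_1$ for $g$ and $g^2$. Let $\X\equiv\{1,2,4,\dots\}$, with $d(x,y)\equiv\max\{x,y\}$ for $x\ne y$ and $\mu(\{x\})\equiv x^n$. Then $\mu_r(x)\sim\max\{x,r\}^n$, and $f(x)\equiv x^a$ belongs to $\Lip(\alpha)$. Put $T_t\equiv S_t$ and $Q_t\equiv0$ for $t\le1$, and $T_t=Q_t\equiv t^{-\delta_1}S_t$ for $t>1$. All hypotheses hold, and $Q_tf(1)\sim t^{a-\delta_1}$ for $t>1$. Thus $T^+f$, respectively $g(f)$, is infinite on the set $\{1\}$ of positive measure.
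\end{proof}

\begin{rem}
If $\beta\le1$, then Case (i) works equally on $\R^n$, with $S_t$ a smooth compactly supported approximation of the identity. We make no optimality claim for $P^+$ in the abstract setting.
\end{rem}

\section{Applications to Schr\"odinger operators}\label{s6}

This section has four parts. We first prove a kernel estimate, then the two boundedness theorems, and finally the negative results.

\subsection{The conjugated semigroup}

Let $\X$ be an RD-space, $\rho$ an admissible function, $L_0$ a nonnegative self-adjoint operator on $L^2(\X)$, and $L\equiv L_0+V$ with $0\le V\in L^1_{\rm loc}(\X)$. Put
\[
H_t\equiv e^{-t^2L_0},\quad T_t\equiv e^{-t^2L},\quad Q_t\equiv\frac t2\,\partial_tT_t,\quad
W(x,r)\equiv\frac{r^2}{\mu_r(x)}\int_{B(x,r)}V\,d\mu .
\]
We assume that the kernels are continuous and that there exist $\beta\in(0,1]$, $\delta\in(0,2]$ and $M_0\ge0$ such that the following hold for every $N>0$.

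\begin{itemize}
\item[(S1)] $H_t1=1$ and $H_t(x,y)\ls K^N_t(x,y)$. The kernel $H_t$ satisfies \eqref{2.7} with $\gamma=N$, and $H_t(x,y)\gs1/\mu_t(x)$ if $d(x,y)\le2t$.
\item[(S2)] $0\le T_t(x,y)\le H_t(x,y)$ and $H_t-T_t=\int_0^{t^2}e^{-(t^2-u)L_0}Ve^{-uL}\,du$.
\item[(S3)] $T_t(x,y)+|Q_t(x,y)|\ls K^N_t(x,y)[1+t/\rho(x)]^{-N}$.
\item[(S4)] $W(x,r)\ls[r/\rho(x)]^\delta[1+r/\rho(x)]^{M_0}$.
\end{itemize}

These are known facts in the four settings of \cite[Section 5]{yyz}, where $L_0$ is $-\Delta$ on $\R^n$ with $n\ge3$, an elliptic operator degenerating like an $A_2$ weight, or the sub-Laplacian on a Heisenberg group or on a connected and simply connected nilpotent Lie group. There $0\not\equiv V\in\mathcal B_q$ with $q>\max\{1,n/2\}$, $\rho(x)\equiv\sup\{r:W(x,r)\le1\}$ and $\delta=2-n/q$. Condition (S1) follows from the Gaussian estimates in \cite{hs01,vsc}, and $\beta=1$ except in the degenerate case. Condition (S2) comes from the Feynman-Kac and Duhamel formulas. For (S3), see \cite[Proposition 5.1(i) and (iv)]{yyz} and its analogues there, which go back to \cite{d05,dgmtz,dz03,ll,yz}. For (S4) and the admissibility of $\rho$, see \cite{s95,yz}. Note that $\beta$ depends only on $L_0$.

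By (S1) and (S2), for bounded $f$ and every $N$,
\begin{equation}\label{6.1}
|(H_t-T_t)f(x)|\ls\|f\|_\infty\int_0^t\sum_{j\ge0}2^{-jN}W(x,2^js)\,\frac{ds}s .
\end{equation}
In particular, (S4) gives
\begin{equation}\label{6.2}
0\le1-T_t1(x)\ls\min\{1,t/\rho(x)\}^\delta.
\end{equation}

\begin{lem}\label{l6.1}
The function $\vp\equiv\int_0^\infty e^{-uL}(\rho^{-2})\,du$ is continuous, and
\[
\vp\sim1,\qquad0\le\vp-T_t\vp\ls(t/\rho)^2,\qquad Q_t\vp=-t^2T_t(\rho^{-2}).
\]
\end{lem}

\begin{proof}
By (S3), \eqref{2.1} and \eqref{2.4}, $T_s(\rho^{-2})\ls\rho^{-2}(1+s/\rho)^{-3}$. Hence $\vp\ls1$. The identity $\vp-T_t\vp=2\int_0^tT_s(\rho^{-2})\,s\,ds$ gives the last two assertions. If $\epsilon$ is small and $s\le\epsilon\rho(x)$, then \eqref{6.2} and (S1) give $T_s\one_{B(x,\rho(x))}(x)\ge1/2$. Thus $T_s(\rho^{-2})(x)\gs[\rho(x)]^{-2}$ for these $s$, and $\vp\gs1$. Finally, by \eqref{6.2},
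\begin{equation}\label{6.3}
|\vp-H_t\vp|\le|\vp-T_t\vp|+(H_t-T_t)\vp\ls(t/\rho)^2+(t/\rho)^\delta,
\end{equation}
so $\vp$ is a locally uniform limit of continuous functions.
\end{proof}

\begin{lem}\label{l6.2}
Let $d(x,y)\le r\le R$ and $M\ge0$. Suppose that, for all $z\in\X$ and $s\in[r,R]$,
\[
|w(z)|\ls[1+d(z,x)/R]^M,\qquad|w(z)-H_sw(z)|\ls\sigma(s)[1+d(z,x)/s]^M.
\]
Then, with $s_k\equiv2^{k/2}r$,
\[
|w(x)-w(y)|\ls(r/R)^\beta+\sum_{k\ge0,\ s_k\le R}(r/s_k)^\beta\sigma(s_k).
\]
\end{lem}

\begin{proof}
Let $m$ be the largest index with $s_m\le R$. Since $H_{s_k}^2=H_{s_{k+1}}$,
\[
w=(w-H_{s_0}w)+\sum_{0\le k<m}H_{s_k}(w-H_{s_k}w)+H_{s_m}w.
\]
Estimate the first term directly, and the increments of the others by (S1) and \eqref{2.4}.
\end{proof}

The next lemma is the key step. At a zero of $w$, the effect of the potential is of lower order, and this gain can be iterated.

\begin{lem}\label{l6.3}
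Let $R\le\rho(x)$ and put $\langle z\rangle\equiv d(z,x)/R$. Suppose that $w(x)=0$ and that, for all $z\in\X$ and $s\le R$,
\[
|w(z)|\ls(1+\langle z\rangle)^M,\qquad|w(z)-T_sw(z)|\ls(s/R)^2(1+\langle z\rangle)^M.
\]
Then $|w(y)|\ls\langle y\rangle^\beta$ whenever $\langle y\rangle\le1$.
\end{lem}

\begin{proof}
Fix $\epsilon\in(0,\delta/2]$ such that $\beta/\epsilon$ is not an integer. Let $b<\beta$ be a nonnegative integer multiple of $\epsilon$, and suppose that
\begin{equation}\label{6.4}
|w(z)|\ls\langle z\rangle^b(1+\langle z\rangle)^M\qquad\text{for all }z.
\end{equation}
This is true for $b=0$. The kernel of $H_s-T_s$ is nonnegative. So, for $s\le R$, the Cauchy-Schwarz inequality, \eqref{6.2}, \eqref{2.1} and \eqref{2.4} give
\begin{align*}
|(H_s-T_s)w(z)|&\le[1-T_s1(z)]^{1/2}\,[H_s(|w|^2)(z)]^{1/2}\\
&\ls(s/R)^\epsilon(s/R+\langle z\rangle)^b(1+\langle z\rangle)^{M+k_0\epsilon}.
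\end{align*}
Since $b+\epsilon\le2$, it follows that, for some $M'$,
\[
|w(z)-H_sw(z)|\ls(s/R)^{b+\epsilon}[1+d(z,x)/s]^{M'}.
\]
As $b+\epsilon\ne\beta$, Lemma \ref{l6.2} with $r=d(x,y)$ yields $|w(y)|\ls\langle y\rangle^{\min\{b+\epsilon,\beta\}}$ for $\langle y\rangle\le1$. Hence \eqref{6.4} holds with $\min\{b+\epsilon,\beta\}$ in place of $b$. After finitely many steps we reach $\beta$.
\end{proof}

Define $T^\vp_tf\equiv\vp^{-1}T_t(\vp f)$ and $Q^\vp_tf\equiv\vp^{-1}Q_t(\vp f)$.

\begin{prop}\label{p6.1}
For every $N$, the families $\{T^\vp_t\}_{t>0}$ and $\{Q^\vp_t\}_{t>0}$ are of class $(\beta,N,N)$. They satisfy \eqref{3.1} and \eqref{4.1}, respectively, with $\delta_2=2$. Moreover, for $d(x,y)<r\le t$,
\begin{equation}\label{6.5}
|Q^\vp_t1(x)-Q^\vp_t1(y)|\ls(r/t)^\beta\min\{1,t/\rho(x)\}^2.
\end{equation}
\end{prop}

\begin{proof}
The estimates \eqref{2.6}, \eqref{3.1} and \eqref{4.1} follow from (S3) and Lemma \ref{l6.1}. To prove \eqref{2.7} for $T^\vp_t$, fix $t$, $x$ and $y$, and put
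\[
R\equiv\min\{t,\rho(x)\},\qquad A\equiv K^N_t(x,y)[1+t/\rho(x)]^{-1},\qquad u\equiv T_t(\cdot,y)/A.
\]
By (S3), \eqref{2.5} and \eqref{2.1}, for $\tau\in[t,2t]$ and all $z$,
\[
T_\tau(z,y)+|Q_\tau(z,y)|\ls A[1+d(z,x)/R]^{N+n+1}.
\]
Also, $u-T_su=-2A^{-1}\int_t^{\sqrt{t^2+s^2}}Q_\tau(\cdot,y)\,d\tau/\tau$. Thus $u$ satisfies the two inequalities assumed in Lemma \ref{l6.3}. So does $\vp$, by Lemma \ref{l6.1} and \eqref{2.1}. We apply that lemma to $w\equiv u-u(x)\vp/\vp(x)$. For $d(x,x')\le R$, it gives
\[
|T^\vp_t(x',y)-T^\vp_t(x,y)|=\frac{A\vp(y)|w(x')|}{\vp(x')}\ls A\Big[\frac{d(x,x')}R\Big]^\beta\ls\Big[\frac{d(x,x')}t\Big]^\beta K^N_t(x,y).
\]
If $R<d(x,x')\le t$, then $\rho(x)+\rho(x')\ls d(x,x')$, and (S3) bounds each of the two kernels by a multiple of $[d(x,x')/t]K^N_t(x,y)$.

The estimate \eqref{2.7} for $Q^\vp_t$ follows from $Q^\vp_t=2T^\vp_{t/\sqrt2}Q^\vp_{t/\sqrt2}$, \eqref{2.4} and \eqref{2.5}. It implies \eqref{6.5} for $t>\rho(x)$. For $t\le\rho(x)$, use $Q^\vp_t1=-t^2T^\vp_t(\rho^{-2}/\vp)$, the estimate \eqref{2.7} for $T^\vp_t$, and \eqref{2.1}.
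\end{proof}

\subsection{Boundedness on the Campanato spaces of $L$}

The following spaces are of the type introduced in \cite{dxy,dy}.

\begin{defn}\label{d6.1}
Let $\alpha\ge0$. A function $f$ belongs to $\E^\alpha_L$ if $|f|[1+d(\cdot,x_0)]^{-M}$ is integrable for some $M>0$ and $x_0\in\X$, and
\[
\|f\|_{\E^\alpha_L}\equiv\sup_{x\in\X,\,t>0}\frac1{[\mu_t(x)]^{1+\alpha}}\int_{B(x,t)}|f-T_tf|\,d\mu<\infty.
\]
For $\alpha=0$, this space is $\mathrm{BMO}_L$.
\end{defn}

We give $\vp\,\Lip(\alpha)$ the norm $\|f/\vp\|_{\Lip(\alpha)}$.

\begin{thm}\label{t6.1}
Assume {\rm(S1)} through {\rm(S4)}.

{\rm(i)} If $0<a\le\beta$, then $T^+$ and $P^+$ are bounded on $\vp\,\Lip(\alpha)$.

{\rm(ii)} If $0<a<\beta$, then $\E^\alpha_L=\vp\,\Lip(\alpha)$ with equivalent norms, and $T^+$, $P^+$ and $g$ are bounded on $\E^\alpha_L$.

{\rm(iii)} If $0<2a<\beta$, then $\|[g(f)/\vp]^2\|_{\Lip(2\alpha)}\ls\|f\|^2_{\E^\alpha_L}$.
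\end{thm}

\begin{proof}
Let $d(x,y)<r\le\rho(x)$ and $D_t\equiv|Q^\vp_t1(x)-Q^\vp_t1(y)|$. Using $D_t\ls[t/\rho(x)]^2$ for $t<r$ and \eqref{6.5} for $t\ge r$, we get
\[
\int_0^\infty D_t\,\frac{dt}t+\Big(\int_0^\infty D_t^2\,\frac{dt}t\Big)^{1/2}\ls\Big[\frac r{\rho(x)}\Big]^\beta.
\]
Since $T^\vp_t1=1+2\int_0^tQ^\vp_s1\,ds/s$, this verifies the hypotheses of Propositions \ref{p3.1} and \ref{p4.1} for the conjugated families. Now $T^+(\vp F)=\vp\sup_t|T^\vp_tF|$, and similarly for $P^+$ and $g$. So it only remains to prove the identity in (ii).

Write $f=\vp F$ and $e_t\equiv F-T^\vp_tF=(f-T_tf)/\vp$. If $\|F\|_{\Lip(\alpha)}\le1$, then $|e_t(x)|\ls\om(x,t)$ by \eqref{3.3}, and hence $\|f\|_{\E^\alpha_L}\ls1$.

Conversely, let $\|f\|_{\E^\alpha_L}\le1$. Covering a ball by balls of radius $t$ with $t$-separated centers, we get, for $R\ge t$,
\begin{equation}\label{6.6}
\int_{B(x,R)}|e_t|\,d\mu\ls\mu_R(x)\sup_{z\in B(x,R)}\om(z,t).
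\end{equation}
Therefore $\int_\X K^N_t(x,z)|e_t(z)|\,d\mu(z)\ls\om(x,t)$ for large $N$. For $k\in\mathbb Z$, put $t_k\equiv2^{k/2}$ and
\[
F_k\equiv T^\vp_{t_k}F-T^\vp_{t_{k+1}}F=T^\vp_{t_k}e_{t_k}.
\]
By Proposition \ref{p6.1},
\begin{gather}
|F_k(x)|\ls\om(x,t_k)[1+t_k/\rho(x)]^{-2},\label{6.7}\\
|F_k(x)-F_k(y)|\ls(r/t_k)^\beta\om(x,t_k)\qquad\text{if }d(x,y)<r\le t_k.\notag
\end{gather}
As $t\to0$, we have $e_t\to0$ in $L^1_{\rm loc}$, by \eqref{6.6} and reverse doubling. As $t\to\infty$, we have $T^\vp_tF\to0$ pointwise, by (S3) and the growth condition on $f$. Hence $F=\sum_kF_k$ almost everywhere. By \eqref{6.7} and \eqref{2.3}, $\sum_k|F_k(x)|\ls\om(x,\rho(x))$. For $d(x,y)<r$, since $a<\beta$,
\[
\sum_k|F_k(x)-F_k(y)|\ls\sum_{t_k<r}[\om(x,t_k)+\om(y,t_k)]+\sum_{t_k\ge r}\Big(\frac r{t_k}\Big)^\beta\om(x,t_k)\ls\om(x,r).
\]
Thus $\|F\|_{\Lip(\alpha)}\ls1$.
\end{proof}

\subsection{A necessary and sufficient condition on the potential}

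Put $\Theta(x,r)\equiv\mu_r(x)/\mu_{\rho(x)}(x)$, and consider the conditions
\begin{align*}
&(\mathrm M_\alpha)\qquad W(x,r)\ls[\Theta(x,r)]^\alpha&&\text{for }r\le\rho(x),\\
&(\mathrm C_\alpha)\qquad|\vp(x)-\vp(y)|\ls[\Theta(x,r)]^\alpha&&\text{for }d(x,y)<r\le\rho(x).
\end{align*}
On $\R^n$, $(\mathrm M_\alpha)$ is \eqref{1.4}. In general, $[r/\rho(x)]^a\ls[\Theta(x,r)]^\alpha$ for $r\le\rho(x)$.

\begin{thm}\label{t6.2}
Assume {\rm(S1)} through {\rm(S4)}, and let $p\in[1,\infty)$.

{\rm(i)} Let $0<a\le\beta$. Each of $T^+$ and $P^+$ is bounded from $\E^{\alpha,p}_\rho$ to $\tE^{\alpha,p}_\rho$ if and only if $(\mathrm C_\alpha)$ holds.

{\rm(ii)} Let $0<a<\beta$. Each of $T^+$, $P^+$ and $g$ is bounded from $\E^{\alpha,p}_\rho$ to $\tE^{\alpha,p}_\rho$ if and only if $(\mathrm M_\alpha)$ holds. This is also equivalent to $\E^\alpha_L=\E^{\alpha,p}_\rho$ with equivalent norms.

{\rm(iii)} Let $0<2a<\beta$. Then $\|[g(f)]^2\|_{\Lip(2\alpha)}\ls\|f\|^2_{\Lip(\alpha)}$ for all $f$ if and only if $(\mathrm M_{2\alpha})$ holds.
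\end{thm}

\begin{proof}
{\it Step 1. If $a<\beta$, then $(\mathrm M_\alpha)$ and $(\mathrm C_\alpha)$ are equivalent.} Assume $(\mathrm M_\alpha)$. With (S4), it gives $W(z,r)\ls[\Theta(z,r)]^\alpha[1+r/\rho(z)]^{M_0+2}$ for all $r$. By \eqref{6.1}, \eqref{2.3} and Lemma \ref{l6.1},
\[
|\vp(z)-H_s\vp(z)|\ls[\Theta(z,s)]^\alpha
\]
for $s\le\rho(z)$. For $s>\rho(z)$, this is trivial. By \eqref{2.1} and doubling, $\Theta(z,s)\ls\Theta(x,s)[1+d(z,x)/s]^{n(k_0+2)}$ for $s\le\rho(x)$. Lemma \ref{l6.2}, with $R=\rho(x)$ and $\sigma(s)=[\Theta(x,s)]^\alpha$, now gives $(\mathrm C_\alpha)$, because $a<\beta$.

Conversely, assume $(\mathrm C_\alpha)$. Since $\vp$ is bounded, it holds for all $r>d(x,y)$. Hence $|H_t\vp(x)-\vp(x)|\ls[\Theta(x,t)]^\alpha$. Let $t\le\epsilon\rho(x)$, with $\epsilon$ small. By Lemma \ref{l6.1}, $e^{-uL}\vp\gs1$ on $B(x,t)$ for $u\le t^2$. Restrict the integral in (S2) to $u\le t^2/2$ and to $B(x,t)$, and use the lower bound in (S1). We obtain
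\[
W(x,t)\ls(H_t-T_t)\vp(x)\ls[\Theta(x,t)]^\alpha+[t/\rho(x)]^2\ls[\Theta(x,t)]^\alpha.
\]
For $\epsilon\rho(x)<t\le\rho(x)$, use (S4).

{\it Step 2. Sufficiency.} Under $(\mathrm C_\alpha)$, multiplication by $\vp$ and by $1/\vp$ is bounded on $\Lip(\alpha)$. So $\vp\,\Lip(\alpha)=\Lip(\alpha)$, and Theorem \ref{t6.1} applies. For (iii), note that $(\mathrm C_{2\alpha})$ implies $(\mathrm C_\alpha)$ and makes $\vp^2$ a multiplier of $\Lip(2\alpha)$. Also, if $a<\beta$ and $\E^\alpha_L=\E^{\alpha,p}_\rho$, then $T^+$ is bounded on $\E^{\alpha,p}_\rho$ by Theorem \ref{t6.1}.

{\it Step 3. Necessity.} Let $S$ be one of $T^+$, $P^+$ and $g$. Fix $x_0$, put $\rho_0\equiv\rho(x_0)$, and let $0<8\eta<\epsilon<1$. Let $\psi$ be the continuous piecewise linear function of $d(\cdot,x_0)/\rho_0$ which is $0$ on $[0,2\eta]\cup[2,\infty)$ and $1$ on $[3\eta,1]$. For $x\in B_0\equiv B(x_0,\eta\rho_0)$ and $t\in[\epsilon\rho_0/2,\epsilon\rho_0]$, by \eqref{6.2}, (S1) and reverse doubling,
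\[
1-T_t\psi(x)\le1-T_t1(x)+H_t(1-\psi)(x)\ls\epsilon^\delta+\epsilon+(\eta/\epsilon)^\kappa.
\]
We fix first $\epsilon$ and then $\eta$, independently of $x_0$, so that $T_t\psi\ge1/2$ on $B_0$ for these $t$. Then $T^+\psi\gs1$ and $P^+\psi\gs1$ on $B_0$. If $\eta'$ is a small enough constant, then $T_{\eta'\rho_0}\psi\le1/4$ on $B_0$ by (S1). Thus $2\int_{\eta'\rho_0}^{\epsilon\rho_0}Q_t\psi\,dt/t\ge1/4$ on $B_0$, and $g(\psi)\gs1$ there as well.

Let $v_t$ be $T^\vp_t(\psi/\vp)$ or $Q^\vp_t(\psi/\vp)$. The support of $\psi$ is at distance at least $\eta\rho_0$ from $B_0$. So Proposition \ref{p6.1} gives, for $x,y\in B_0$,
\begin{gather*}
|v_t(x)|\ls\min\{t/\rho_0,\rho_0/t\}^2,\\
|v_t(x)-v_t(y)|\ls[d(x,y)/t]^\beta\min\{1,t/\rho_0\}^2\qquad\text{if }t\ge d(x,y).
\end{gather*}
Taking the supremum in $t$ or the norm in $L^2(dt/t)$, we see that $v\equiv S(\psi)/\vp$ satisfies
\begin{equation}\label{6.8}
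v\sim1\quad\text{and}\quad|v(x)-v(y)|\ls[d(x,y)/\rho_0]^\beta\qquad\text{on }B_0.
\end{equation}
In particular, $S(\psi)$ is continuous on $B_0$.

Since $a\le1$, the function $\om(x_0,\rho_0)\psi$ has norm $\ls1$ in $\Lip(\alpha)$. If $S$ is bounded, it follows that
\[
|S(\psi)(x_0)-S(\psi)(y)|\ls[\Theta(x_0,r)]^\alpha\qquad\text{for }d(x_0,y)<r\le\eta\rho_0.
\]
As $\vp=S(\psi)/v$, \eqref{6.8} gives $(\mathrm C_\alpha)$ for these $r$. For $\eta\rho_0<r\le\rho_0$, it is trivial. In case (iii), the same argument with $\vp^2=[g(\psi)]^2/v^2$ gives $(\mathrm C_{2\alpha})$. Step 1 completes the proof.
\end{proof}

\begin{rem}
(i) By (S4), $(\mathrm M_\alpha)$ holds for $a\le\delta$, which recovers \eqref{1.3} for $a>0$. If $\delta>\beta$, then \eqref{6.3} and Lemma \ref{l6.2} give $(\mathrm C_\alpha)$ also for $a=\beta$. Thus, on $\R^n$ with $q>n$, the maximal functions are bounded at the Lipschitz endpoint $a=1$. For $a>1$, the space $\E^{\alpha,p}_\rho(\R^n)$ contains no nonconstant function.

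(ii) Let $V(x)\equiv|x_1|^{-s}$ on $\R^n$, with $n\ge3$ and $1/n<s<2/n$. Then $V\in\mathcal B_q$ exactly when $q<1/s$. So \eqref{1.3} gives only $a<2-ns$, a bound which may be arbitrarily small. However, $W(x,r)\sim r^2(r+|x_1|)^{-s}$, and (S4) holds with $\delta=2-s>1$. Hence $g$ is bounded on $\E^{\alpha,p}_\rho$ for all $a\in(0,1)$, and $T^+$ and $P^+$ for all $a\in(0,1]$.

(iii) Let $V(x)\equiv|x|^{b-2}$ with $b\in(0,1)$. Then $W(x,r)\sim r^2(r+|x|)^{b-2}$. For $a\in(0,1)$, the three operators are bounded on $\E^{\alpha,p}_\rho$ if and only if $a\le b$, whereas they are always bounded on $\E^\alpha_L$.
\end{rem}

\subsection{Endpoints and general potentials}

We first show that the strict inequalities in Theorems \ref{t6.1} and \ref{t6.2} are needed on $\R^n$.

\begin{prop}\label{p6.2}
Let $L\equiv-\Delta+1$ on $\R^n$. Then $g$ does not map $\Lip(1/n)$ into itself, $g^2$ does not map $\Lip(1/(2n))$ into $\Lip(1/n)$, and none of $T^+$, $P^+$ and $g$ maps $\E^{1/n}_L$ into itself.
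\end{prop}

\begin{proof}
Here $\rho$ and $\vp$ are constant, and $Q_t=e^{-t^2}(t^2\Delta-t^2)e^{t^2\Delta}$. We use functions of $s=x_1$. The maximal and $g$-functions below are continuous, by Theorem \ref{t6.1} with a small exponent. If $h$ is homogeneous of degree $z$, with ${\rm Re}\,z>-1$, then
\begin{equation}\label{6.9}
t^2\Delta e^{t^2\Delta}h(0)=\tfrac z2\,t^z\,e^\Delta h(0).
\end{equation}

Let $f_1(s)\equiv\int_0^s\cos(\log|u|)\one_{\{|u|<1\}}\,du$, which is bounded, odd and Lipschitz. Then $Q_tf_1(0)=0$ for all $t$. By \eqref{6.9} with $h=|s|^i$, we have $(Q_tf_1)'(0)={\rm Re}(ct^i)+o(1)$ as $t\to0$, where $c=i2^{i-1}\pi^{-1/2}\Gamma(\frac{1+i}2)\ne0$. This function of $t$ is not in $L^2(dt/t)$. By Fatou's lemma, $g(f_1)(s)/|s|\to\infty$ as $s\to0$, while $g(f_1)(0)=0$. So $g(f_1)$ is not Lipschitz.

Let $f_2(s)\equiv\min\{1,s_+\}^{1/2}$ and $\Psi\equiv\Delta e^\Delta(s_+^{1/2})$. By \eqref{6.9} with $z=\pm1/2$, we have $\Psi(0)>0>\Psi'(0)$. By scaling, $\partial_s(Q_tf_2)^2=2(\Psi\Psi')(s/t)+o(1)$ as $t\to0$, uniformly for $|s|\le t$. Hence there is $c>0$ such that $\partial_s(Q_tf_2)^2\le-c$ for $0\le s\le ct$ and $t\le c$. Moreover, $|Q_tf_2|^2\ls t$ and $|\partial_s(Q_tf_2)^2|\ls e^{-t^2}$. Splitting the integral in $t$ at $s/c$ and $c$, we get, for small $s>0$,
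\[
[g(f_2)(0)]^2-[g(f_2)(s)]^2\ge cs\log(1/s)-Cs.
\]
So $[g(f_2)]^2$ is not Lipschitz.

Finally, the proof of \eqref{6.7} does not use $a<\beta$. It shows that a bounded continuous $F\in\E^{1/n}_L$ satisfies $|F(0)-T_{t_k}F(0)|\ls t_k$. This is impossible if $F\ge0$, $F(0)=0$ and $F(s)/|s|\to\infty$ as $s\to0$. These properties hold for $g(f_1)$. They also hold for $T^+f_3$ and $P^+f_3$, where $f_3(s)\equiv s\log_+(1/|s|)$, because $f_3$ is odd and both maximal functions dominate $|f_3|$. The functions $f_1$ and $f_3$ are bounded and their second differences with step $h$ are $O(|h|)$, so both belong to $\E^{1/n}_L$.
\end{proof}

Definition \ref{d6.1} makes sense for every $V\ge0$, and the range in Theorem \ref{t6.1} does not depend on $V$. One may therefore hope that no hypothesis on $V$ is needed. This is false for the maximal functions.

\begin{thm}\label{t6.3}
Let $n\ge3$. There exists a nonnegative $V\in C^\infty(\R^n)$ such that, for $L\equiv-\Delta+V$ and every $\alpha\in[0,1/n)$, there are bounded functions $f_j$ with
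\[
\sup_j\|f_j\|_{\E^\alpha_L}<\infty,\qquad T^+f_j=P^+f_j,\qquad\lim_{j\to\infty}\|T^+f_j\|_{\E^\alpha_L}=\infty.
\]
\end{thm}

\begin{proof}
{\it Step 1. The potential.} Write $x=(x_1,x')$. For $j\ge3$, let $\eta_j\equiv2^{-j^2}$ and $\Sigma_j\equiv\{|x'|\le\eta_j\}$. Put $\zeta(x')\equiv\exp(-1/(\eta_j^2-|x'|^2))$ for $|x'|<\eta_j$, and $\zeta\equiv0$ elsewhere. Since $\Delta\zeta\ge0$ near $|x'|=\eta_j$, there is $k>0$ with $\Delta\zeta\ge-k^2\zeta$. Then
\[
\Delta[\cosh(2kx_1)\zeta]\ge3k^2\cosh(2kx_1)\zeta.
\]
Let $G$ be smooth, positive and equal to $|x|^{2-n}$ for $|x|\ge\eta_j/2$. For a large constant $A_j$, the function $\Phi_j\equiv G+A_j\cosh(2kx_1)\zeta$ is smooth, positive and subharmonic, and it equals $|x|^{2-n}$ outside $\Sigma_j$.

Let $z_j\equiv(100^j,0,\dots,0)$ and $\Psi\equiv1-\sum_{j\ge3}|x-z_j|^{2-n}$. Then $\Psi<0$ on each $B(z_j,1)$, and $\Psi>1/4$ outside $\bigcup_jB(z_j,2)$. Choose $c_j>0$ with $c_j\Phi_j\le1/8$ on $B(0,3)$. Let $\vartheta_j$ be a smooth even convex function with $\vartheta_j(s)=|s|$ for $|s|\ge\inf_{B(0,1)}c_j\Phi_j$. On $B(z_j,3)$, let $\Phi$ be the regularized maximum $[u+v+\vartheta_j(u-v)]/2$ of $u\equiv\Psi$ and $v\equiv c_j\Phi_j(\cdot-z_j)$. Elsewhere, let $\Phi\equiv\Psi$. Then $\Phi$ is smooth, positive, bounded and subharmonic, and $\Phi=c_j\Phi_j(\cdot-z_j)$ on $B(z_j,1)$.

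Define $V\equiv\Delta\Phi/\Phi$. It vanishes on $B(z_j,1)\setminus(z_j+\Sigma_j)$. Let $(X_u)$ be Brownian motion with generator $\Delta$. By It\^o's formula, $\Phi(X_u)\exp(-\int_0^uV(X_s)\,ds)$ is a bounded martingale. So the Feynman-Kac formula gives $T_t\Phi=\Phi$.

{\it Step 2. An auxiliary function.} Translate $z_j$ to the origin, and put $r\equiv2^{-j}$ and
\begin{gather*}
b(x)\equiv\max\{|x|,r\}^{a-2}\one_{B(0,1)}(x),\qquad h\equiv\int_0^\infty e^{-uL}b\,du,\\
\ell\equiv\int_r^1s^{a-1}\,ds,\qquad E\equiv\{x\in B(0,1):|(x_2,x_3)|\ge r/4\}.
\end{gather*}
We have $0\le h-T_th\le\int_0^{t^2}e^{u\Delta}b\,du$, and $b$ has integral $\ls t^{n+a-2}$ over every ball of radius $t$. Hence $\|h\|_{\E^\alpha_L}\ls1$. Also, $h\le(-\Delta)^{-1}b\le C_1\ell$.

Let $x\in E$. Comparison with the planar harmonic function $\log|(x_2,x_3)|$ shows that a path from $x$ hits $\Sigma_j$ before leaving $B(0,1)$ with probability at most
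\[
\epsilon_j\equiv\frac{\log(4/r)}{\log(1/\eta_j)}=\frac{j+2}{j^2}.
\]
Let $h_0$ be the Green potential of $b$ in $B(0,1)$. Since $V=0$ on $B(0,1)\setminus\Sigma_j$, the strong Markov property gives $h\ge h_0-C_1\ell\epsilon_j$ on $E$. The Green function of $B(0,1)$ is $\gs|x-y|^{2-n}$ for $|x|,|y|\le1/2$. So, for fixed $A\ge1$, large $j$ and $|x|\le2Ar$, we have $h_0(x)\gs\int_{2Ar}^{1/2}s^{a-1}\,ds$. Thus there is $C_2>0$, independent of $A$, such that
\[
h\ge C_2\ell\qquad\text{on }E\cap B(0,2Ar)\text{ for all large }j.
\]
Fix $A\ge1$ with $C_1A^{2-n}\le C_2/2$.

{\it Step 3. The test functions.} Choose $\lambda>0$ such that $2\lambda\Phi(x)=C_1\ell(r/|x|)^{n-2}$ on $E$, and put $f_j\equiv\lambda\Phi-h$. Since $T_t\Phi=\Phi$, we have $\|f_j\|_{\E^\alpha_L}=\|h\|_{\E^\alpha_L}\ls1$. Both $T_th$ and $P_th$ lie between $0$ and $h$. They tend to $h$ as $t\to0$ and to $0$ as $t\to\infty$. Therefore
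\[
T^+f_j=P^+f_j=\max\{\lambda\Phi,\ h-\lambda\Phi\}=\lambda\Phi+w,\qquad w\equiv(h-2\lambda\Phi)_+.
\]
By Step 2, $w=0$ on $E\cap B(0,r)$, and $w\ge C_2\ell/2$ on $E'\equiv E\cap\{Ar<|x|<2Ar\}$.

Start $(X_u)$ at $x\in E\cap B(0,r)$. By scaling, the probability that $X_{r^2}\in E'$ is bounded below independently of $j$. The probability of leaving $B(0,1)\setminus\Sigma_j$ before time $r^2$ tends to $0$ as $j\to\infty$, uniformly in $x$. By the Feynman-Kac formula, $T_rw(x)\gs\ell$ for large $j$. Consequently,
\[
T_r(T^+f_j)-T^+f_j=T_rw\gs\ell\qquad\text{on }E\cap B(0,r),
\]
a set of measure $\gs r^n$. Hence $\|T^+f_j\|_{\E^\alpha_L}\gs r^{-a}\ell$. This tends to infinity, since $\ell\sim1$ if $a>0$ and $\ell=\log(1/r)$ if $a=0$.
\end{proof}

\begin{rem}
We do not know whether $g$ is bounded on $\E^\alpha_L$ for every $V\ge0$. For degenerate operators, our results stop at the H\"older exponent $\beta$ of the unperturbed heat kernel, and we make no claim beyond it.
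\end{rem}

\end{document}
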